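\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\E{\mathbb E}
\def\K{\mathbb K}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\g{\mathfrak g}
\def\m{\mathfrak m}
\def\SL{\mathrm{SL}}
\def\eps{\varepsilon}
\def\bs{$_\blacksquare$}
\newcommand{\sect}[1]{\par\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\newcommand{\pp}[1]{\par\medskip{\bf #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Moduli spaces of polygons and}
\centerline{\Large\bf deformations of non-orientable polyhedra}

\vskip25pt

{\footnotesize
\centerline{\bf Abstract}
\medskip

Anan$'$in and Korshunov proved Agol's isotropy conjecture for orientable polyhedral surfaces. We find its sharp form for all surfaces with connected boundary. Let the boundary have $n$ edges, and let the topology and the metric be arbitrary. Then any submanifold of the $(2n-6)$-dimensional Kapovich--Millson space formed by boundaries of isometric realizations is isotropic or has dimension at most $n-6$. In particular, those of dimension $n-3$ are always Lagrangian. The bound $n-6$ is attained for every $n\ge8$ and every non-orientable topological type, which proves a conjecture of Anan$'$in and Korshunov. We also list the surfaces on which a generic metric produces a Lagrangian family.
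}

\vskip15pt

\sect{1.~Introduction}

Consider a triangulated surface $S$ with prescribed edge lengths, bounded by a single polygon with $n$ edges. As $S$ runs over its isometric realizations in $\mathbb R^3$, the boundary moves in the moduli space $M$ of polygons. This is a symplectic space of dimension $2n-6$ (Kapovich--Millson \cite{KaM}, Klyachko \cite{Kly}). We write $\delta$ for the resulting map to $M$.

Anan$'$in and Korshunov \cite{AK}, confirming a conjecture of Ian Agol, showed that $\delta$ is isotropic when $S$ is orientable. They also showed that its image is Lagrangian when $S$ is a generic disk. Miranda \cite{Mir} extended the first result to orientable surfaces with several boundary components. Both proofs end with a cancellation of oppositely oriented edges, which is unavailable without an orientation. In fact, isotropy fails for a certain graph in the projective plane, and it is conjectured in \cite[Conjecture 4.5]{AK} that it fails for some genuine surface.

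Here we remove the orientability hypothesis. Our main result, Theorem 4.5, says that for every $S$ and every metric {\sl a submanifold of the image of $\delta$ is either isotropic or of dimension at most $n-6$.} So Agol's conjecture holds for families of dimensions $n-3$, $n-4$ and $n-5$, and there are no larger families. It holds for all families if $n\le7$. This cannot be improved: for each $n\ge8$ we construct a M\"obius band with a non-isotropic family of dimension $n-6$, on which the symplectic form has any prescribed positive even rank not exceeding $n-6$ (Theorem 5.2). This proves the conjecture of \cite{AK}. Finally, using a theorem of Cruickshank, Jackson and Tanigawa \cite{CJT}, we show that disks are essentially the only surfaces for which a generic metric gives a Lagrangian family (Theorem 6.2).

The main theorem is false for Zariski tangent spaces (Remark 4.7), so its proof has to be global. We complexify a family of boundaries and study it at infinity, that is, over a valued field. A polygon over such a field determines a loop lying over the Bruhat--Tits tree of $\SL_2$. If the polygon bounds a surface, the loop covers each piece of its image an even number of times. A dimension count then shows that, in a family of dimension greater than $n-6$, every polygon can be cut into triangles by diagonals of bounded length.

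The second ingredient is a primitive $\theta$ of the symplectic form. The bounded diagonals force $\theta$ to have only logarithmic poles. By a theorem of Deligne such a form is closed, and so the family is isotropic.

Valuations were brought into the theory of flexible polyhedra by Connelly, Sabitov and Walz \cite{CSW}, and were applied to surfaces bounded by a rhombus by Glazyrin and Pak \cite{GP}. Gaifullin \cite{Gai} proved that in dimension three the complex of segments of bounded length collapses to a graph. Our construction in 3.4 was suggested by his result. A related degeneration to infinity appears in \cite{GGLS}. The use of trees at ideal points of a variety goes back to Culler, Morgan and Shalen \cite{CS,MS}.

\sect{2.~The spaces of polygons and polyhedra}

In this section we fix the setting, which is somewhat wider than that of \cite{AK}. We put $\E:=\mathbb R^3$.

\pp{2.1.~Definition.} A {\it sample polyhedron\/} is a finite simplicial complex $S$ of dimension at most $2$ with positive edge lengths, together with a closed path of $n\ge3$ edges that bounds a $2$-chain modulo $2$. The path may repeat edges. It is called the {\it boundary\/} of $S$. A {\it realization\/} is a map from the vertices of $S$ to $\E$ that gives every edge its prescribed length. The set of realizations is denoted by $\E^S$.

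A compact triangulated surface with connected boundary is an example, whether it is orientable or not. So is a graph-surface in the sense of \cite{AK}, that is, a complex in a closed surface whose complement is an open disk. In both cases the $2$-chain is the sum of all triangles.

\pp{2.2.~The moduli space of polygons.} Let $\ell_1,\dots,\ell_n$ be the lengths of the boundary edges. A polygon, taken up to translation, is a sequence $x=(x_1,\dots,x_n)$ of vectors with $\langle x_i,x_i\rangle=\ell_i^2$ and $\sum x_i=0$. The space of these sequences carries the $2$-form
$$\omega_x(t,t'):=\sum_{i=1}^n\frac{\det(t_i,t'_i,x_i)}{\ell_i^2}.\leqno{\mathbf{(2.2.1)}}$$
Let $M$ be its quotient by $\mathrm{SO}(3)$. Away from finitely many collinear polygons, $M$ is a manifold of dimension $2n-6$, and $\omega$ descends to a symplectic form on it \cite{KaM,Kly}. By a {\it submanifold of $M$} we mean a $C^1$ submanifold of this smooth part. Restriction to the boundary gives the map $\delta:\E^S\to M$.

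\pp{2.3.~A primitive of $\omega$.} Realizations, polygons and $\omega$ are defined by algebraic formulas, so they make sense over any field containing $\mathbb C$. We identify $\mathbb C^3$ isometrically with $\mathfrak{sl}_2(\mathbb C)$, where $\langle x,y\rangle:=\frac12\mathrm{tr}(xy)$. Then $[x,y]=c\,x\times y$ for a constant $c\ne0$.

Let $W$ be an irreducible complex variety of polygons. The matrix $x_i$ has constant eigenvalues $\pm\ell_i$. Hence $x_i=\ell_i\,g_ihg_i^{-1}$, where $h=\mathrm{diag}(1,-1)$ and $g_i\in\SL_2(\mathbb C(W))$. Define a rational $1$-form on $W$ by
$$\theta:=\sum_i\langle x_i,dg_i\,g_i^{-1}\rangle=\sum_i\ell_i\langle h,g_i^{-1}dg_i\rangle.\leqno{\mathbf{(2.3.1)}}$$
Let $A_i,A'_i$ be the values of $dg_i\,g_i^{-1}$ on tangent vectors $t,t'$. The Maurer--Cartan equation gives $d\theta(t,t')=-c\sum\det(A_i,A'_i,x_i)$. Since $t_i=c\,A_i\times x_i$, we also have $\omega(t,t')=c^2\sum\det(A_i,A'_i,x_i)$. Thus $\omega=-c\,d\theta$ on $W$.

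\sect{3.~Polygons over a valued field}

In this section we attach a loop to a polygon and explain what it means for the loop that the polygon bounds.

\pp{3.1.~The field.} Let $k\supset\mathbb C$ be an algebraically closed field. Let $\K:=k((t^{\mathbb R}))$ be the field of Hahn series, with $|t^r|:=2^{-r}$. It is algebraically closed and complete. We denote its valuation ring by $\cO$ and the maximal ideal by $\m$.

We use two standard facts about an irreducible locally closed subvariety $Z\subset\K^N$; see \cite[\S4]{Gub} and \cite[\S4]{OP}.

\smallskip

\noindent(F1) Every non-empty subset of $Z$ that is open in the metric topology is Zariski dense in $Z$.

\noindent(F2) The image of $Z\cap\cO^N$ in $k^N$ is Zariski closed, and is either empty or of pure dimension $\dim Z$.

\pp{3.2.~The tree.} Put $\g:=\mathfrak{sl}_2(\K)$ and $\cT:=\SL_2(\K)/\SL_2(\cO)$. The set $\cT$ is an $\mathbb R$-tree, the Bruhat--Tits tree \cite[Chapter II]{MS}. For $R=g\,\SL_2(\cO)$ and $x\in\g$, let $\|x\|_R$ be the largest absolute value of an entry of $g^{-1}xg$. Let $L_R$ be the unit ball of this norm, and put $\bar L_R:=L_R/\m L_R\cong\mathfrak{sl}_2(k)$.

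Any two points of $\cT$ have representatives $g$ and $gd$ with $d$ diagonal. So, after a conjugation, the norms along any given segment are
$$\|x\|_s=\max\big(2^{-s}|x_{12}|,\ |x_{11}|,\ 2^s|x_{21}|\big),\leqno{\mathbf{(3.2.1)}}$$
where $s$ is the arc length. The directions at $R$ correspond bijectively to the {\it null lines\/} of $\bar L_R$, that is, to the lines on which $\langle-,-\rangle$ vanishes. In (3.2.1) the direction of increasing $s$ corresponds to the strictly upper triangular matrices. We denote a direction and its line by the same letter. Distinct null lines are never orthogonal.

Clearly $|\langle x,y\rangle|\le\|x\|_R\|y\|_R$. By (3.2.1), for $x\ne0$ the function $R\mapsto\log_2\|x\|_R$ is convex and $1$-Lipschitz along segments. If $\|x\|_R=1$ and $\bar x\in\bar L_R$ is the reduction of $x$, the slope of this function in a direction $\xi$ at $R$ is
$$-1\ \text{ if }\bar x\in\xi,\qquad0\ \text{ if }\bar x\in\xi^\perp\smallsetminus\xi,\qquad+1\ \text{ if }\bar x\notin\xi^\perp.\leqno{\mathbf{(3.2.2)}}$$

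We call $x\in\g$ {\it short\/} if $\langle x,x\rangle\in\cO$. We put $T_x:=\{R\in\cT\mid x\in L_R\}$. This is a closed convex subset of $\cT$.

\pp{3.3.~Lemma.} {\sl Let $x$ and $y$ be short.

\noindent{\rm(I)} $T_x\ne\varnothing$. If $R\notin T_x$, then $\|x\|_R=2^{\,\mathrm{dist}(R,T_x)}$, and the reduction of $x$, rescaled to have norm $1$ at $R$, spans the direction from $R$ to $T_x$.

\noindent{\rm(II)} The vector $x+y$ is short if and only if $T_x\cap T_y\ne\varnothing$.}

\pp{Proof.} A non-zero $x$ is conjugate to $\left[\begin{smallmatrix}0&\langle x,x\rangle\\1&0\end{smallmatrix}\right]$, so $T_x\ne\varnothing$. On the shortest segment from $R$ to $T_x$, the convex function $\log_2\|x\|$ is positive except at the end, where it vanishes. Its slope is therefore $-1$ throughout, and (3.2.2) gives (I).

If $R\in T_x\cap T_y$, then $x+y\in L_R$ is short. If $T_x$ and $T_y$ are disjoint, take $R$ inside the shortest segment between them. By (I), the rescaled reductions of $x$ and $y$ at $R$ span distinct null lines. Hence $|\langle x,y\rangle|=\|x\|_R\|y\|_R>1$, and $x+y$ is not short. \bs

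\pp{3.4.~The loop of a polygon.} For a direction $\xi$ at $R$ put $L_{R,\xi}:=\{x\in L_R\mid\bar x\in\xi^\perp\}$. By (3.2.2), $x\in L_{R,\xi}$ exactly when $T_x$ contains a segment issuing from $R$ in the direction $\xi$. A {\it germ\/} is a triple $(R,\xi,a+L_{R,\xi})$ with $a\in\g$. Its {\it base\/} is the pair $(R,a+L_R)$, and its {\it representatives\/} are the elements of $a+L_{R,\xi}$.

A {\it polygon over $\K$} is a sequence $x=(x_1,\dots,x_n)$ of short vectors with zero sum, indexed modulo $n$. Choose vertices $a_i\in\g$ with $a_{i+1}-a_i=x_i$. A {\it marking\/} is a choice of points $Q_i\in T_{x_i}$. The {\it loop\/} of a marked polygon consists of the $n$ {\it arcs\/} $[Q_{i-1},Q_i]$, the $i$-th of which is labelled by $a_i$. Thus at $Q_i$ the label changes by an element of $L_{Q_i}$.

A segment with label $a$ {\it carries\/} the germ $(R,\xi,a+L_{R,\xi})$ if it contains a segment issuing from $R$ in the direction $\xi$. The {\it multiplicity\/} of a germ is the number of arcs that carry it. The polygon is {\it even\/} if all multiplicities are even.

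\pp{3.5.~Collapse.} If $n\ge4$ and $x_i+x_{i+1}$ is short, we may replace the two edges $x_i,x_{i+1}$ by their sum. We call this a {\it collapse.} A polygon is {\it collapsible\/} if some sequence of collapses, possibly empty, turns it into a triangle. A collapse of a non-collapsible polygon is again non-collapsible.

\pp{3.6.~Lemma.} {\sl Evenness does not depend on the marking and is preserved by collapses. The boundary of a realization of a sample polyhedron over $\K$ is even.}

\pp{Proof.} Let $\chi(a;Q,R)$ be the indicator function, with values in $\mathbb Z/2$, of the set of germs carried by $[Q,R]$ with label $a$. Since $\cT$ is a tree, $\chi(a;Q,R)+\chi(a;R,R')=\chi(a;Q,R')$. Moreover, $\chi(a;Q,R)=\chi(b;Q,R)$ if $Q,R\in T_{b-a}$. Fix $O\in\cT$. For short $b-a$ it follows that
$$z(a,b):=\chi(a;O,Q)+\chi(b;O,Q)$$
does not depend on $Q\in T_{b-a}$. The multiplicity function of a polygon equals $\sum_iz(a_i,a_{i+1})$ modulo $2$, so its parity is independent of the marking.

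If the three sides of a triangle $abc$ are short, Lemma 3.3 lets us use one point $Q$ for all of them. Then $z(a,b)+z(b,c)+z(c,a)=0$, which gives the invariance under collapses. In a realization of $S$ all edges are short, because $\mathbb C\subset\cO$. Summing the last identity over the $2$-chain from 2.1 shows that the boundary is even. \bs

\sect{4.~Proofs of main results}

Throughout this section an {\it even family\/} is an irreducible locally closed subvariety $Z\subset\g^n$ that consists of even polygons and on which every $\langle x_i,x_i\rangle$ is constant. We do not divide by rotations here, so the number $n-3$ below corresponds to $n-6$ in $M$.

\pp{4.1.~Definition.} An index $i$ is a {\it fold\/} of a marking if $Q_i\notin[Q_{i-1},Q_{i+1}]$. The two arcs ending at $Q_i$ then leave it in the same direction, which we denote by $\xi_i$. A marking is {\it tight\/} if $Q_i\ne Q_{i+1}$ for all $i$ and $x_i\notin L_{Q_i,\xi_i}$ for every fold $i$.

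\medskip

The following proposition is the central step. Roughly speaking, evenness leaves one parameter for each edge, and a tight loop contains a cycle whose closing costs three parameters more.

\pp{4.2.~Proposition.} {\sl If some polygon of an even family $Z$ has a tight marking, then $\dim Z\le n-3$.}

\pp{Proof.}

{\bf Step 1. A reduction of $Z$.} Among all tightly marked polygons of $Z$, choose one with the largest number of folds. Denote it by $x^\circ$ and its marking by $(Q_i^\circ)$. Let $H$ be the finite tree spanned by the $Q_i^\circ$. Its vertices are the $Q_i^\circ$ and its branch points. Take $\eps>0$ such that all edges of $H$ are longer than $10\eps$, and put $\tau:=t^\eps$.

If $i$ is not a fold, put $C_i:=Q_i^\circ$. If $i$ is a fold, let $C_i$ be the point of $[Q_i^\circ,Q_{i+1}^\circ]$ at distance $\eps$ from $Q_i^\circ$, and let $\eta_i$ be the direction from $C_i$ to $Q_{i\pm1}^\circ$.

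Consider the polygons $x\in Z$ with $\tau x_i\in L_{C_i}$ for all $i$. From now on $\bar x_i\in\bar L_{C_i}$ denotes the reduction of $\tau x_i$. Let $B$ be the set of those $x$ for which, in addition, $\bar x_i\notin\eta_i$ for every fold $i$. By tightness and Lemma 3.3, $x^\circ\in B$. The extra condition is Zariski open in $\bar x$. So (F2), applied to the lattice $\bigoplus_i\tau^{-1}L_{C_i}$, shows that
$$\bar B:=\{(\bar x_1,\dots,\bar x_n)\mid x\in B\}$$
has dimension $\dim Z$. We shall cover $\bar B$ by finitely many constructible sets of dimension at most $n-3$.

Fix $x\in B$, and let $Q_i$ be the point of $T_{x_i}$ nearest to $C_i$. Then $\mathrm{dist}(C_i,Q_i)\le\eps$. Equality holds exactly when $\bar x_i\ne0$, and in that case $\bar x_i$ spans the direction from $C_i$ to $Q_i$. Each $Q_i$ is within $2\eps$ of $Q_i^\circ$, so consecutive points are distinct.

Let $i$ be a fold of $x^\circ$. Seen from $C_i$, the points $Q_{i\pm1}$ lie in the direction $\eta_i$, while $Q_i$ lies at distance $\eps$ in another direction. So $i$ is a fold of $x$. If $i$ is not a fold of $x^\circ$, then $C_i\in[Q_{i-1},Q_{i+1}]$. In either case, if $i$ is a fold of $x$, the direction $\xi_i$ points from $Q_i$ to $C_i$, and so it leaves $T_{x_i}$ at once. Hence the marking $(Q_i)$ is tight. By maximality it has {\it the same folds\/} as $(Q_i^\circ)$.

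In particular, if $i$ is not a fold, then $Q_i\in H$, and $\bar x_i$ lies on one of the two null lines pointing from $C_i$ to $Q_{i\pm1}^\circ$.

\smallskip

{\bf Step 2. Free folds.} The two arcs meeting at a fold $i$ carry the germs
$$(Q_i,\xi_i,a_i+L_{Q_i,\xi_i})\qquad\text{and}\qquad(Q_i,\xi_i,a_{i+1}+L_{Q_i,\xi_i}).\leqno{\mathbf{(4.2.1)}}$$
They have the same base, and they are distinct by tightness. Call the fold {\it free\/} if every germ of positive multiplicity with this base has direction $\xi_i$. If $Q_i$ is a leaf of the tree spanned by $Q_1,\dots,Q_n$, then $i$ is a free fold. So free folds exist.

We claim that {\it a fold $i$ that is not free has $Q_i=Q_i^\circ$.} Suppose that $Q_i\ne Q_i^\circ$. Then $Q_i$ lies in a component of $\cT\smallsetminus H$ attached to $H$ at a point of the half-open segment $[C_i,Q_i^\circ)$. If $Q_j$ lies in the same component, then $j$ is a fold, and $[C_j,Q_j^\circ)$ contains the same point of attachment. This forces $C_j=C_i$. Hence all the $Q_j$ in this component are at distance $\eps$ from $C_i$, and none of them lies beyond $Q_i$. So $Q_i$ is a leaf and $i$ is free, which proves the claim.

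Together with Step 1 this gives
$$\text{if $i$ is not a free fold, $\bar x_i$ lies on one of at most two lines independent of $x$.}\leqno{\mathbf{(4.2.2)}}$$

\smallskip

{\bf Step 3. Nodes.} We call the germs (4.2.1) of the free folds {\it terminals.} Form a graph whose vertices are the terminals, with one edge for each free fold $i$, joining its two germs. This graph has no loops. Its connected components will be called {\it nodes.}

Away from the folds, the loop of $x$ runs along geodesics and so carries germs in two directions. Therefore it can pass through the base of a terminal only at a free fold. It follows that the degree of a terminal equals its multiplicity, which is even and hence at least $2$. Consequently, {\it every node has at least two terminals and contains a cycle,} possibly a double edge.

All folds $i$ of a node $\nu$ have the same $Q_i$ and $\xi_i$, which we denote by $Q_\nu$ and $\xi_\nu$. They also have the same $C_i$. Indeed, $Q_i=Q_j$ implies $Q_i^\circ=Q_j^\circ$. If $C_i\ne C_j$, these two points are $2\eps$ apart and $Q_\nu$ is their midpoint, contrary to $\xi_i=\xi_j$. We write $C_\nu,\eta_\nu$ for the common values of $C_i,\eta_i$. We also write $Q_\alpha,C_\alpha,\eta_\alpha$ for these data if $\alpha$ is a terminal of $\nu$.

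Let $\lambda_\nu\ne\eta_\nu$ be the direction from $C_\nu$ to $Q_\nu$. By (3.2.1), reduction of $\tau y$ at $C_\nu$ defines a map $L_{Q_\nu}\to\lambda_\nu$ with kernel $L_{Q_\nu,\xi_\nu}$. For terminals $\alpha,\beta$ of $\nu$ with representatives $a,b$, let $[\beta-\alpha]\in\lambda_\nu$ be the image of $b-a$. It is non-zero if $\alpha\ne\beta$. For the two ends of the edge $i$ it equals $\pm\bar x_i$. Hence the vectors $\bar x_i$ of the node lie on the null line $\lambda_\nu$ and satisfy
$$\sum_{i\,\in\,\text{a cycle}}\pm\bar x_i=0,\qquad\sum_{i\,\in\,\text{a path from $\alpha$ to $\beta$}}\pm\bar x_i=[\beta-\alpha].\leqno{\mathbf{(4.2.3)}}$$

\smallskip

{\bf Step 4. Joining terminals.} For terminals $\alpha,\beta$ write $\alpha\sim\beta$ if the following two conditions hold.

\smallskip

\noindent$(i)$ $C_\alpha\ne C_\beta$, and the segment $[C_\alpha,C_\beta]$ leaves its ends in the directions $\eta_\alpha$ and $\eta_\beta$.

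\noindent$(ii)$ $|\langle\sigma,b-a\rangle|<2^\eps$ for all $\sigma\in L_{C_\alpha}\cap L_{C_\beta}$ and all representatives $a$ of $\alpha$ and $b$ of $\beta$.

\smallskip

\noindent This relation is symmetric, and it never holds within one node. We claim that {\it for every $\alpha$ there is a $\beta$ with $\alpha\sim\beta$.}

Start from $\alpha$ along an arc carrying it and follow the loop, forwards or backwards as the case may be, to the next fold $j$. If $j$ is free, stop. Otherwise $Q_j$ is a vertex of $H$ by Step 2, and some arc carries a germ with the same base as the germs of $j$ and with a direction other than $\xi_j$. Switch to this arc, follow the loop in that direction to the next fold, and repeat.

The path traced in $\cT$ never backtracks. So it visits each vertex of $H$ at most once, and the process stops at a terminal $\beta$. The path is the segment $[Q_\alpha,Q_\beta]$.

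Its first stretch contains a whole arc. So it is longer than $2\eps$, passes through $C_\alpha$, and continues in the direction $\eta_\alpha$. Its last stretch either is the first one or begins at a vertex of $H$, and $(Q_\beta,C_\beta]$ contains no vertex of $H$. So it reaches $Q_\beta$ through $C_\beta$, coming from the direction $\eta_\beta$. This proves $(i)$.

Each change of label along the way is by an element of $L_R$, where $R$ is the current point. Also, $a$ differs from the first label by an element of $L_R$ for $R$ slightly past $Q_\alpha$, and similarly for $b$. Thus $b-a$ is a finite sum of elements of lattices $L_R$ with $R$ {\it interior\/} to $[Q_\alpha,Q_\beta]$. Such points are at distance less than $\eps$ from $[C_\alpha,C_\beta]$, where $\|\sigma\|\le1$ by convexity. So $\|\sigma\|_R<2^\eps$, and $(ii)$ follows.

\smallskip

{\bf Step 5. Chains.} A {\it chain\/} is a sequence of distinct nodes $\nu_1,\dots,\nu_s$, $s\ge1$, with distinct terminals $\alpha_j,\beta_j$ in each $\nu_j$, such that $\beta_j\sim\alpha_{j+1}$ for $j<s$. It is {\it closed\/} if $\beta_s\sim\alpha_1$. It is {\it almost closed\/} if $\beta_s\sim\gamma\sim\alpha_1$ for some terminal $\gamma$. We claim that {\it there is a closed chain, or there are two almost closed chains with no common node.} (This is the alternative between a simple cycle and a barbell familiar from train tracks.)

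Take a longest chain and a terminal $\gamma\sim\beta_s$. Since every node has two terminals and the chain cannot be extended, $\gamma$ belongs to some $\nu_j$ with $j<s$. If $\gamma\ne\beta_j$, then $\nu_j,\dots,\nu_s$ is a closed chain, with $\gamma$ in place of $\alpha_j$. So we may assume that $\beta_s\sim\beta_j$. In the same way we may assume that $\alpha_1\sim\alpha_i$ for some $i>1$.

Now $\nu_1,\dots,\nu_{i-1}$ and $\nu_{j+1},\dots,\nu_s$ are almost closed chains, and they have no common node if $i\le j$. If $j<i$, then $\nu_1,\dots,\nu_j,\nu_s,\nu_{s-1},\dots,\nu_i$ is a closed chain, with the two terminals interchanged in each of $\nu_s,\dots,\nu_i$. The claim is proved.

\smallskip

{\bf Step 6. The closing conditions.} For a chain put $y_j:=[\beta_j-\alpha_j]$. This is a null vector outside $\eta_{\nu_j}$. We claim that {\it $(y_1,\dots,y_s)$ lies in a constructible set of dimension at most $2s-3$ if the chain is closed, and at most $2s-2$ if it is almost closed.} This set will depend only on the points $C$ and the directions $\eta$ involved.

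Let $\Lambda$ be the intersection of the lattices $L_{C_{\nu_j}}$ and, in the almost closed case, of $L_{C_\gamma}$. A finite intersection of lattices over a valuation ring is a lattice, so $\Lambda/\m\Lambda$ has dimension $3$. For $\sigma\in\Lambda$, let $\sigma_j$ and $\sigma_\gamma$ be its reductions at $C_{\nu_j}$ and $C_\gamma$. If all these reductions vanish, then $\sigma\in\m\Lambda$.

In the closed case, the map $\sigma\mapsto(\sigma_1,\dots,\sigma_s)$ on $\Lambda/\m\Lambda$ therefore has rank $3$. In the almost closed case it has rank at least $2$. Indeed, if $\sigma_1=0$ and $\sigma_\gamma\ne0$, then by convexity the norm of $\sigma$ decreases from $C_\gamma$ towards $C_{\nu_1}$. By $(i)$ and (3.2.2) this gives $\sigma_\gamma\in\eta_\gamma$, so the kernel embeds into a line.

Choose representatives $u_j$ of $\alpha_j$ and $v_j$ of $\beta_j$. Summing $(ii)$ around the chain, we get $|\langle\sigma,\sum_j(v_j-u_j)\rangle|<2^\eps$. Multiplying by $\tau$ and reducing gives
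$$\sum_j\langle\sigma_j,y_j\rangle=0\qquad\text{for all }\sigma\in\Lambda.\leqno{\mathbf{(4.2.4)}}$$
By $(i)$, the norm of $\sigma$ stays at most $1$ on a segment leaving $C_{\nu_j}$ in the direction $\eta_{\nu_j}$. Hence $\sigma_j\in\eta_{\nu_j}^\perp$. So (4.2.4) is a linear system on the images of the $y_j$ in the planes $\bar L_{C_{\nu_j}}/\eta_{\nu_j}$, of rank $3$ in the closed case and at least $2$ in the other. Finally, a null vector outside a null line $\eta$ is not orthogonal to $\eta$, and so it is determined by its image modulo $\eta$. The claim follows.

\smallskip

{\bf Step 7. The count.} As $x$ varies in $B$, there are finitely many possibilities for the following data: the set of free folds, the abstract graph of Step 3 with its edges labelled and oriented, and the chains of Step 5 with their terminals $\gamma$. Fix these data and count the parameters of $\bar x$.

An index that is not a free fold contributes at most one parameter, by (4.2.2). A node with $e$ edges that is not in the chains contributes at most $e$: one for the null line, and $e-1$ by the first relation in (4.2.3). A node $\nu_j$ with $e$ edges in a chain contributes at most $e-2$ once $y_j$ is given. Indeed, its vectors are $\bar x_i=c_iy_j$, and (4.2.3) imposes the two independent equations $\sum_{\rm cycle}\pm c_i=0$ and $\sum_{\rm path}\pm c_i=1$.

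Adding the parameters of the $y_j$ from Step 6, we obtain at most $n-3$ in the case of a closed chain, and at most $n-4$ in the case of two almost closed chains. \bs

\pp{4.3.~Proposition.} {\sl If an even family $Z$ contains a non-collapsible polygon, then $\dim Z\le n-3$.}

\pp{Proof.} We use induction on $n$. The case $n=3$ is vacuous. Let $x^\circ\in Z$ be non-collapsible.

Suppose first that no sum $x^\circ_i+x^\circ_{i+1}$ is short. By Lemma 3.3, consecutive subtrees $T_{x^\circ_i}$ are disjoint. Let $Q_i$ be the point of $T_{x^\circ_i}$ nearest to $T_{x^\circ_{i-1}}$. The segment $[Q_i,Q_{i-1}]$ leaves $T_{x^\circ_i}$ at once. So this marking is tight, and Proposition 4.2 applies.

Otherwise we may assume that $y:=x_1+x_2$ is short at $x^\circ$. Shortness of a vector is both an open and a closed condition in the metric topology. By (F1), the non-collapsible polygons with short $y$ are therefore Zariski dense in $Z$. This allows us to shrink $Z$, moving $x^\circ$ if necessary. Thus we may assume that
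$$\pi:x\mapsto(y,x_3,\dots,x_n)$$
maps $Z$ onto an irreducible locally closed variety $Z'$, that all fibres have dimension $r=\dim Z-\dim Z'$, and that $y$ vanishes either identically or nowhere. By Lemma 3.6, the points of $Z'$ with short $y$ are even polygons. The polygon $\pi(x^\circ)$ is non-collapsible.

If $y\equiv0$, then $r\le2$, since $x_1$ lies on a fixed quadric. One more collapse identifies $Z'$ with an even family of $(n-2)$-gons. By induction $\dim Z'\le n-5$, and we are done.

Let $y$ vanish nowhere. On a fibre of $\pi$ both $\langle x_1,x_1\rangle$ and $\langle x_1,y\rangle$ are fixed, so $r\le1$. There are three cases.

\smallskip

\noindent$\bullet$ The function $\langle y,y\rangle$ is constant. Then $Z'$ is an even family, and $\dim Z\le(n-4)+1$ by induction.

\noindent$\bullet$ It is not constant, and $r=0$. Take an irreducible component through $\pi(x^\circ)$ of the level set of $\langle y,y\rangle$ in $Z'$. It is an even family of dimension $\dim Z-1$. So $\dim Z-1\le n-4$ by induction.

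\noindent$\bullet$ It is not constant, and $r=1$. We show that this contradicts evenness.

\smallskip

In the last case, choose a point of $Z'$ at which $y$ is not short. Fix $O\in\cT$ and $Q_j\in T_{x_j}$ for $3\le j\le n$. The fibre over the chosen point is a curve, so $\|x_1\|_O$ is unbounded on it. Take a polygon in the fibre with $\|x_1\|_O=2^\rho$, where $2^\rho>\|y\|_O$ and $\rho>\mathrm{dist}(O,Q_j)$ for all $j\ge3$. Then $\|x_2\|_O=2^\rho$ as well.

Let $Q_1$ and $Q_2$ be the points of $T_{x_1}$ and $T_{x_2}$ nearest to $O$. Both are at distance $\rho$ from $O$, and they are distinct by Lemma 3.3(II). So $Q_1$ lies only on the arcs $[Q_n,Q_1]$ and $[Q_1,Q_2]$. Both leave it in the direction $\xi$ of $O$, and $x_1\notin L_{Q_1,\xi}$. The two germs (4.2.1) at $Q_1$ thus have multiplicity $1$, a contradiction. \bs

\pp{4.4.~Lemma.} {\sl Let $\partial$ be a derivation of $\K$ with $|\partial f|\le|f|$ for all $f$. Let $x$ be a collapsible polygon, and let $g_i\in\SL_2(\K)$ satisfy $g_i^{-1}x_ig_i\in\mathfrak{sl}_2(\cO)$. Then $\sum_i\langle x_i,(\partial g_i)g_i^{-1}\rangle\in\cO$.}

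\pp{Proof.} For a short vector $y$, choose $g$ representing a point of $T_y$. Let $\mu(y)\in\K/\cO$ be the class of $\langle y,(\partial g)g^{-1}\rangle$. Replacing $g$ by $gv$ adds $\langle g^{-1}yg,(\partial v)v^{-1}\rangle$. This lies in $\cO$ if $v\in\SL_2(\cO)$ or if $v$ is diagonal. Any other choice of $g$ has the form $gudu'$ with $u,u'\in\SL_2(\cO)$ and $d$ diagonal, and then $gu$ and $gud$ also represent points of $T_y$. So $\mu(y)$ is well defined.

If $y$, $y'$ and $y+y'$ are short, Lemma 3.3 allows us to use one $g$ for all three. Hence $\mu(y+y')=\mu(y)+\mu(y')$. It follows that $\sum\mu(x_i)$ is unchanged by collapses and vanishes for a triangle. \bs

\pp{4.5.~Theorem.} {\sl Let $S$ be any sample polyhedron with $n$ boundary edges, and let $Y$ be a submanifold of $M$ contained in $\delta(\E^S)$. Then $Y$ is isotropic or $\dim Y\le n-6$.}

\pp{Proof.} Suppose that $\dim Y\ge n-5$ and $\omega|_Y\ne0$. After shrinking $Y$, we may assume that $\omega|_Y$ vanishes nowhere. Let $\tilde Y\subset\E^n$ be the preimage of $Y$. It is a manifold of dimension at least $n-2$.

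The boundaries of the complex realizations of $S$ form a constructible subset of $(\mathbb C^3)^n$. Partition it into finitely many smooth irreducible locally closed varieties. One of them, say $W$, contains a non-empty open piece of $\tilde Y$. Real vectors that are independent over $\mathbb R$ are independent over $\mathbb C$. So $\dim W\ge n-2$, and $\omega|_W\ne0$.

Let $\theta$ be the form (2.3.1) on $W$. By Hironaka's theorem, there is a smooth projective variety $X$ birational to $W$ on which the poles of $\theta$ lie in a normal crossing divisor $D$. We show that these poles are logarithmic.

Let $D_0$ be a component of $D$. Choose rational functions $t,u_2,\dots,u_m$ that are local coordinates at a general point of $D_0$, with $t=0$ defining $D_0$. Let $k$ be an algebraic closure of $\mathbb C(D_0)$. Completion along $D_0$ embeds $\mathbb C(W)$ into $\K=k((t^{\mathbb R}))$, and by Hensel's lemma we may arrange that the $u_j$ go to $k$. The derivations $t\,\partial/\partial t$ and $\partial/\partial u_j$ extend to $\K$ term by term, and they satisfy $|\partial f|\le|f|$.

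Every $\K$-point of $W$ is the boundary of a realization over $\K$, because surjectivity of a morphism is preserved by extension of an algebraically closed field. So $W(\K)$ is an even family by Lemma 3.6. Its dimension exceeds $n-3$, and hence all its polygons are collapsible by Proposition 4.3. This applies in particular to the polygon given by the embedding $\mathbb C(W)\subset\K$. By Lemma 4.4, the functions $\theta(t\,\partial/\partial t)$ and $\theta(\partial/\partial u_j)$ have no pole along $D_0$.

Thus $\theta$ is a section of the locally free sheaf $\Omega^1_X(\log D)$ outside a set of codimension two, and therefore on all of $X$. By \cite[Corollaire 3.2.14]{Del}, a global logarithmic form on a smooth projective variety with a normal crossing divisor is closed. So $\omega|_W=-c\,d\theta=0$, a contradiction. \bs

\medskip

An isotropic submanifold of $M$ has dimension at most $n-3$, and a non-isotropic one has dimension at least $2$. So we obtain the following

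\pp{4.6.~Corollary.} {\sl The semi-algebraic set $\delta(\E^S)$ has dimension at most $n-3$. Every submanifold of dimension $n-3$ contained in it is Lagrangian. If $n\le7$, every submanifold contained in it is isotropic.} \bs

\pp{4.7.~Remark.} Theorem 4.5 has no analogue for Zariski tangent spaces. Let $S\subset\mathbb{RP}^2$ be a non-contractible cycle of three edges with lengths $1,1,2$, together with one pendant edge. The boundary runs twice around the cycle in the same direction, and out and back along the pendant edge. So $n=8$.

The cycle is realized on a line; place the pendant edge off this line. Modulo rotations, the image of $d\delta$ has dimension $4+2-3=3>n-6$. It is not isotropic, since $\omega$ is non-zero on the velocities, normal to the line, of the vertex between the two unit edges.

\sect{5.~Non-isotropic surfaces}

In this section we show that Theorem 4.5 and Corollary 4.6 are sharp for genuine surfaces. The starting point is the doubly covered polygon of \cite[Remark 4.4]{AK}. We thicken it by a limit argument of the kind used in Whiteley's vertex splitting \cite{Wh}.

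\pp{5.1.~Lemma.} {\sl For every $m\ge4$ there is a triangulated M\"obius band $S$ with non-degenerate faces and $2m$ boundary edges such that $\delta(\E^S)$ contains a symplectic submanifold of dimension $2m-6$.}

\pp{Proof.} Take vertices $v_i$, $i\in\mathbb Z/2m$, and the triangles
$$v_iv_{i+1}v_{i+m+1},\qquad v_iv_{i+m+1}v_{i+m},\qquad0\le i<m.$$
They form $m$ quadrilaterals, glued along the {\it rungs\/} $v_iv_{i+m}$ into a M\"obius band. The band has $4m$ edges, and its boundary is $v_0v_1\dots v_{2m-1}$.

Let $b_0,\dots,b_{m-1}$ be the vertices of a generic polygon $b$ in $\E$, with edges $e_i=b_{i+1}-b_i$. Let $w_i$ be generic vectors. Place $v_i$ at $b_i$ and $v_{i+m}$ at $b_i+\eps w_i$, and give $S$ the induced metric. For small $\eps>0$ the faces are non-degenerate.

Consider the $4m$ linearized length equations on the $6m$ components of the velocities $\dot v_i$. Divide the equations of the rungs by $\eps$ and let $\eps\to0$. In the limit, the three long edges of the $i$-th quadrilateral say that the velocities of its four vertices have the same inner product with $e_i$. So $\dot v_{i+m}-\dot v_i$ is orthogonal to $e_{i-1}$, $e_i$ and $w_i$, and hence it vanishes. The solutions of the limit system are thus exactly the infinitesimal deformations of $b$. They form a space of dimension $2m=6m-4m$, so the limit system has full rank.

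For small $\eps>0$, it follows that $\E^S$ is a manifold of dimension $2m$ near our realization, and that its tangent space converges to the solution space above. The pull-back of (2.2.1) converges to twice the corresponding form of $b$, which has rank $2m-6$. All vertices lie on the boundary, so $\delta$ locally embeds the quotient of $\E^S$ by rigid motions. Its image has dimension $2m-6$, and $\omega$ is non-degenerate on it for small $\eps$. \bs

\pp{5.2.~Theorem.} {\sl Let $2\le2r\le n-6$. Every compact connected non-orientable surface with connected boundary has a triangulation $S$ with $n$ boundary edges, and a metric with non-degenerate faces, such that $\delta(\E^S)$ contains a submanifold of dimension $n-6$ on which $\omega$ has rank $2r$. In particular, Conjecture\/ {\rm4.5} of\/ {\rm\cite{AK}} is true.}

\pp{Proof.} Start with the band of Lemma 5.1 for $m=r+3$. Attach a triangle with a new vertex along a boundary edge. The boundary gains one edge. The family gains one dimension, since the triangle can rotate about the old edge. The three terms of (2.2.1) belonging to a rigid triangle add up to zero \cite[Lemmas 3.3.4 and 4.1]{AK}. So the form on the new family is the pull-back of the form on the old one, and it has the same rank. After $n-2m$ such steps we have the required M\"obius band.

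Any other surface in the statement is the connected sum of a M\"obius band and a closed surface. Replace one face of the band by a suitable triangulated surface bounded by the same three edges, with its new vertices in general position. Every realization of the band extends to the new surface, by moving the inserted piece rigidly. So the image of $\delta$ still contains the same submanifold. \bs

\pp{5.3.~Remark.} Theorem 4.5 says that a non-isotropic family falls short of the middle dimension by at least three. This fails if the boundary is disconnected, as a spatial version of Dixon's mechanism shows.

The graph $K_{3,4}$ cuts $\mathbb{RP}^2$ into six quadrilaterals. The product of their moduli spaces has middle dimension $6$. Place the vertices at
$$u_i=(0,0,z_i),\quad z_i=\sqrt{i-s}\quad(1\le i\le3),\qquad w_j=\sqrt s\,(\cos\varphi_j,\sin\varphi_j,0)\quad(1\le j\le4).$$
The edge lengths do not depend on $s\in(0,1)$ or on the $\varphi_j$. Modulo rotations we get a family of dimension $4$.

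In the action-angle coordinates of \cite{KaM}, the form of a quadrilateral $u_iw_ju_kw_l$ is a fixed non-zero multiple of $d(z_i-z_k)\wedge d(\varphi_j-\varphi_l)$. In the sum of the six forms, the coefficient of $ds\wedge d\varphi_j$ therefore vanishes only if the three quadrilaterals at $w_j$ are oriented coherently. On $\mathbb{RP}^2$ this cannot hold for all $j$. So the family is non-isotropic for every choice of orientations. We do not determine the sharp bound for disconnected boundaries.

\sect{6.~Co-isotropy of $\delta$ for generic metrics}

By Corollary 4.6, the image of $\delta$ contains a Lagrangian submanifold exactly when its dimension is $n-3$. In this section we decide when this happens for a generic metric. Here $S$ is a compact connected triangulated surface with connected boundary, and $n\ge4$.

\pp{6.1.~Generic rigidity.} A {\it generic metric\/} is one induced by a generic placement of the vertex set $V$ in $\E$. Let $\mathrm{rk}\,S$ be the generic rank of the linearized length equations. By Sard's theorem, for a generic metric $\E^S$ has dimension $3|V|-\mathrm{rk}\,S$. A graph is {\it rigid\/} if its rank is $3|V|-6$.

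We use two facts about the graph $G$ of a closed connected triangulated surface \cite[\S3.1 and Theorem 1.6]{CJT}. First, $G$ is $3$-connected, and any three vertices that separate $G$ span a non-facial triangle that separates the surface. Second, if an edge $e$ lies in a $4$-connected non-planar subgraph of $G$, then $G-e$ is rigid.

\pp{6.2.~Theorem.} {\sl For a generic metric, $\delta(\E^S)$ contains a Lagrangian submanifold if and only if $S$ is obtained from a triangulated disk by replacing some faces with triangulated surfaces bounded by the same three edges.}

\pp{Proof.} Such replacements do not change the image of $\delta$: realizations of $S$ restrict to the disk, and realizations of the disk extend to $S$ as in 5.2. For a generic disk the image is Lagrangian by \cite[Theorem 5.13]{AK}. This proves one direction.

Conversely, let $v_1,\dots,v_n$ be the boundary vertices. Close $S$ up to a surface $\hat S$ by a cap with $n+1$ new vertices $u_1,\dots,u_n,o$ and $4n$ new edges $u_iv_i$, $u_iv_{i+1}$, $u_iu_{i+1}$, $u_io$. No new vertex lies on a non-facial triangle. So the cap lies on one side of every separating non-facial triangle. Replace the other side by a single face, and repeat as long as possible. We arrive at a closed surface that contains the cap and whose graph is a $4$-connected subgraph of $\hat S$.

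If this surface is a sphere, then $S$ has the stated form. Otherwise its graph is non-planar by Euler's formula. Then $\hat S$ stays rigid after one new edge is deleted, so
$$\mathrm{rk}\,S+4n-1\ge3(|V|+n+1)-6.$$
Hence $\dim\delta(\E^S)\le3|V|-6-\mathrm{rk}\,S\le n-4$. \bs

\sect{7.~An application to Kenyon's problem}

Richard Kenyon asked whether every closed polygon with unit edges bounds a {\it dome,} that is, a polyhedral surface made of unit equilateral triangles. Glazyrin and Pak \cite{GP} showed that almost no rhombus does. By \cite{AK}, almost no polygon with $n\ge4$ edges bounds an orientable dome. Theorem 4.5 describes the exceptional set with no restriction on the domes.

\pp{7.1.~Theorem.} {\sl Let $n\ge4$, and let $M$ be the moduli space of $n$-gons with unit edges. The polygons that bound a dome, orientable or not, form the union of countably many Lagrangian submanifolds and a set of Hausdorff dimension at most $n-4$. In particular, they form a set of measure zero.}

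\pp{Proof.} Domes have countably many combinatorial types. For each type, $\delta(\E^S)$ is semi-algebraic. So, apart from finitely many singular points of $M$, it is a finite union of submanifolds. By Corollary 4.6, each of them is Lagrangian or has dimension at most $n-4$. \bs

\end{document}
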